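\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\lam}{\lambda}
\newcommand{\cB}{\mathcal B}
\newcommand{\ys}{y_{\mathrm{sep}}}
\newcommand{\ya}{y_{\mathrm{an}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Imploding profiles for the septic wave equation]{A short construction of imploding profiles for the defocusing septic wave equation in $\R^{4+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buckmaster and Chen constructed a sequence of smooth self-similar implosions for the relativistic Euler equations in $\R^{4+1}$, and deduced blowup for the complex-valued defocusing wave equation of power seven. We give a short proof of their theorem that needs no computer. The separatrix of a saddle near the sonic point is continued into the complex plane, and an elementary recursion determines the sign of its imaginary part. Smoothness at the sonic point then reduces to one phase condition, which has a solution between any two large consecutive resonances.
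\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the profiles behind singularity formation for
\begin{equation}\label{eq:wave}
\pa_{tt}w=\D w-|w|^{p-1}w,\qquad w:[0,T)\times\R^d\to\C,
\end{equation}
in the energy supercritical range $p>1+\frac4{d-2}$. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS1,MRRS2} discovered that a defocusing Schr\"odinger equation can blow up by following an imploding compressible fluid. Shao, Wei and Zhang \cite{SWZ1,SWZ2} showed that relativistic fluids play the same role for \eqref{eq:wave}, and obtained blowup in dimension four for odd $p\ge29$. Buckmaster and Chen \cite{BC} reached $p=7$, the least odd power that this mechanism allows in that dimension. Our aim is to simplify their construction. Throughout,
\[
d=4,\qquad p=7,\qquad \ell=1+\tfrac4{p-1}=\tfrac53,\qquad \g_*=\ell^{-1/2}.
\]

\subsection{Self-similar ansatz}
For $w=\rho e^{i\phi}$ with a rapidly varying phase, the principal part of \eqref{eq:wave} is
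\begin{equation}\label{eq:pot}
(\pa_t\phi)^2-|\nabla\phi|^2=\rho^6,\qquad \pa_t(\rho^2\pa_t\phi)=\nabla\cdot(\rho^2\nabla\phi).
\end{equation}
Let $g=\operatorname{diag}(-1,1,1,1,1)$, $\varrho=\rho^8$, $P=\varrho/\ell$ and $u^\mu=-\rho^{-3}\pa^\mu\phi$, the sign being chosen so that $u^0=\rho^{-3}\pa_t\phi$. Then \eqref{eq:pot} implies the relativistic Euler equations
\begin{equation}\label{eq:euler}
u^\mu u_\mu=-1,\qquad u^\mu\pa_\mu\varrho+(P+\varrho)\pa_\mu u^\mu=0,\qquad
\pa_\mu\big((P+\varrho)u^\mu u^\nu+Pg^{\mu\nu}\big)=0 .
\end{equation}
Given a parameter $\g$, we look for solutions
\begin{equation}\label{eq:ansatz}
\rho=\frac{W(Z)}{(T-t)^{a}},\quad \phi=\frac{\Phi(Z)}{(T-t)^{b}},\quad Z=\frac{|x|}{T-t},
\qquad m=\g+1,\quad a=\frac3{5m},\quad b=\frac{3}{\ell m}-1 .
\end{equation}
The ratio $V=\pa_{|x|}\phi/\pa_t\phi$ is then governed by
\begin{equation}\label{eq:ODE}
\D_Z\,\frac{dV}{dZ}=\D_V,\qquad
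\begin{aligned}
\D_V&=3(1-V^2)\big(\tfrac1m(1-V^2)Z-V(1-VZ)\big),\\
\D_Z&=Z\big((1-ZV)^2-\ell(V-Z)^2\big).
\end{aligned}
\end{equation}
Appendix \ref{app} contains these computations.

\subsection{Main results}
For $\g$ slightly larger than $\g_*$, the sonic point of \eqref{eq:ODE} is a node. We write $\kappa(\g)>1$ for the ratio of its eigenvalues. The following is \cite[Theorem 1.1]{BC}, with the meaning of the index $n$ made explicit.

\begin{thm}\label{thm:main}
For every sufficiently large odd $n$ there is $\g_n>\g_*$, with $\kappa(\g_n)\in(n,n+1)$, $b_n=\frac3{\ell(\g_n+1)}-1>0$ and $\g_n\to\g_*$, for which the following hold.
\begin{enumerate}
\item Equation \eqref{eq:ODE} has a solution $V(Z)=Z\tilde V(Z^2)$ with $\tilde V\in C^\infty[0,\infty)$. It satisfies $V(0)=0$, and $|V(Z)|<1$, $V(Z)<Z$ for all $Z>0$.
\item There are smooth radial profiles $W>0$ and $\Phi$ such that \eqref{eq:ansatz} solves \eqref{eq:pot} on $[0,T)\times\R^4$. The associated solution of \eqref{eq:euler} is
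\[
u^0=\mathsf U^0(Z),\qquad u^i=\mathsf U(Z)\frac{x_i}{|x|},\qquad
\varrho=(T-t)^{-8a}W(Z)^8,\qquad 8a=\frac{(d-1)(\ell+1)}{\ell(\g_n+1)} .
\]
\item The density $\varrho(t,0)$ tends to infinity as $t\uparrow T$. For some constants $\mathsf U^0_\infty\ne0$, $\mathsf U_\infty$ and $\varrho_\infty>0$,
\[
\lim_{Z\to\infty}(\mathsf U^0,\mathsf U)(Z)=(\mathsf U^0_\infty,\mathsf U_\infty),\qquad
\lim_{t\uparrow T}\varrho(t,x)=\varrho_\infty|x|^{-8a}\quad(x\ne0).
\]
\end{enumerate}
\end{thm}

For our $d$ and $p$, \cite[Theorem 1.1]{SWZ2} states that if $\g>\g_*$, $b>0$ and \eqref{eq:ODE} has a solution as in (1), then \eqref{eq:wave} has a smooth solution with compactly supported data that blows up. We therefore recover the consequence drawn in \cite{BC}.

\begin{cor}
For $(d,p)=(4,7)$, some data in $C_c^\infty(\R^4;\C)^2$ lead to finite time blowup in \eqref{eq:wave}.
\end{cor}

\subsection{Comparison with earlier proofs}
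The proof in \cite{BC} is the only earlier one known to us. It estimates the Taylor coefficients at the sonic point uniformly up to order $\kappa+2$, by an induction whose first $450$ steps are verified by computer. Those estimates feed polynomial barriers of high degree on both sides of the sonic point, and the far-field barriers are also verified by computer.

Here no Taylor coefficient at the sonic point is estimated for $\g>\g_*$, and there are no barriers of high degree. The quantitative input is Lemma \ref{lem:growth}, a one-sided bound at the single value $\g=\g_*$, which starts from three coefficients computed by hand. The lemma is short because we expand $Y$ in powers of $U$ rather than $U$ in powers of $Y$: the leading nonlinear term then has a favorable sign. The rest of the analysis at the sonic point consists of a contraction, Cauchy's formula and the intermediate value theorem.

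Equation \eqref{eq:ODE}, the coordinates $(Y,U)$ and the trapping of the orbit that leaves the origin are due to \cite{SWZ1}. From \cite{BC} we take the use of the limit $\g\downarrow\g_*$ in these coordinates, and the plan of reaching the far field by crossing $Y=0$. We reprove everything we need from these papers.

\subsection{Related results}
That a divergent series at a saddle-node produces a sequence of smooth profiles was first shown in \cite{MRRS1}; see also \cite{BCG}. Kristiansen and Szmolyan \cite{KS} isolated this mechanism for general unfoldings, under a smallness assumption on the nonlinearity. They showed by real methods that the sign of the divergence and the parity of $\lfloor\kappa\rfloor$ decide on which side of the separatrix the analytic orbit lies.

The complex picture that we use comes from the analytic theory of unfolded saddle-nodes, due to Glutsyuk \cite{G} and Rousseau \cite{R1,R2}: when the center manifold diverges, the separatrix of the saddle is ramified at the node. The strip coordinate of Section \ref{sec:series} is standard in that theory, and a general construction of the continued separatrix is given by Klime\v s \cite{K}. What we add is the sign in Lemma \ref{lem:growth} and the matching argument of Section \ref{sec:match}.

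For real-valued solutions of \eqref{eq:wave}, blowup has recently been proved for other pairs $(d,p)$ in \cite{CIP,SWZ3}.

\section{The ODE for the self-similar profile}

\subsection{Roots of $\D_Z$ and $\D_V$}
We always take $\g_*\le\g<\frac45$, so that $b>0$. We have
\begin{equation}\label{eq:factor}
\D_V=\tfrac3m(1-V^2)(1+\g V^2)(Z-Z_V),\qquad \D_Z=-Z(\ell-V^2)(Z-Z_+)(Z-Z_-),
\end{equation}
where $Z_V=\frac{mV}{1+\g V^2}$ and $Z_\pm=\frac{1\pm\sqrt\ell\,V}{V\pm\sqrt\ell}$. For $|V|<1$ these satisfy $Z_-<V<Z_+$ and $Z_+'(V)>0$.

\subsection{Renormalization}
For $Z>0$ and $0<V<1$, define $s,Y,U$ by
\begin{equation}\label{eq:coord}
s=V^{-2}-1,\qquad \frac mZ=(\g+Y)V+\frac{1-Y}V,\qquad U=s(1-Y)^2 .
\end{equation}
We work in the region $s>0$, $-\g<Y<1$, where both $(s,Y)$ and $(Y,U)$ are analytic coordinates. Put
\[
\e=\ell\g^2-1,\quad A=5+\tfrac\g3,\quad B=\tfrac{16}3,\quad F=\e+AY-BY^2,\quad G=(1-Y)(1-4Y).
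\]
From now on $\e\ge0$ is the parameter, and $\e=0$ means $\g=\g_*$. By \eqref{eq:coord},
\[
1-\frac VZ=\frac{(1-V^2)(\g+Y)}m,\qquad \frac1Z-V=\frac{(1-V^2)(1-Y)}{mV}.
\]
In particular \emph{$V<Z$ in our region}. Moreover
\begin{equation}\label{eq:DD}
\D_V=\tfrac3m Z(1-V^2)^2\,Y,\qquad \D_Z=\tfrac1{m^2}Z^3(1-V^2)^2\,S,
\end{equation}
where
\[
S=(1-Y)^2(1+s)-\ell(\g+Y)^2=U-\e-Y\big(2\ell\g+2+(\ell-1)Y\big).
\]
Consider the vector field
\begin{equation}\label{eq:field}
\dot s=6Ys(1+s),\qquad \dot Y=F-sG .
\end{equation}
Expanding shows that $F-sG=-S-3Y(\g+Y)+3Y(1-Y)(1+s)$. Differentiating \eqref{eq:coord} along \eqref{eq:field} therefore gives
\begin{equation}\label{eq:Zdot}
\dot V=-\frac{3(1-V^2)}V\,Y,\qquad \dot Z=-\frac{Z^2(1-V^2)}{mV}\,S .
\end{equation}
By \eqref{eq:DD}, this is a nonvanishing multiple of $(\D_V,\D_Z)$. So the orbits of \eqref{eq:field} are the solution curves of \eqref{eq:ODE}. In the coordinates $(Y,U)$ we have $(1-Y)(\dot Y,\dot U)=(\D_Y,\D_U)$, with
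\begin{equation}\label{eq:YU}
\D_Y=(4Y-1)U+(1-Y)F,\qquad \D_U=2U\big(U-\e-(A-3)Y+(B-3)Y^2\big).
\end{equation}
The sonic point $Q_s$ is $(Y,U)=(0,\e)$. There is also a saddle on the invariant line $U=0$, and the two points merge at $\e=0$.

\subsection{The equation near $Q_s$}
Substitute $Y=(U-\e)y$. Then $\D_U=2U(U-\e)K$ and $\D_Y=(U-\e)L$, where
\[
K=1-y\big(A-3-(B-3)Y\big),\qquad L=-1+y\big(4U-\e+(1-Y)(A-BY)\big).
\]
The equation $\D_U\,dY/dU=\D_Y$ becomes
\begin{equation}\label{eq:H}
U(U-\e)\frac{dy}{dU}=H(U,y):=\frac{L}{2K}-Uy .
\end{equation}
We suppress the dependence of $H$ on $\e$. Along a solution, \eqref{eq:Zdot} gives
\begin{equation}\label{eq:dZ}
\frac{dZ}{dU}=-\frac{Z^2(1-V^2)(1-Y)}{2mVU}\cdot\frac{1-y\big(2\ell\g+2+(\ell-1)Y\big)}{K}.
\end{equation}

Let $A_*=5+1/\sqrt{15}\in(5.25,5.26)$ be the value of $A$ at $\e=0$. At $U=\e=0$,
\[
K=1-(A_*-3)y,\qquad H=\frac{A_*y-1}{2K},\qquad \pa_yH=\frac3{2K^2}.
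\]
Thus $H$ vanishes at $y_*=1/A_*<\frac15$, with derivative $\lam=A_*^2/6$. Note also that $2\ell\g_*+2<5$. By continuity we can fix first a small disc $\cB=\{y\in\C:|y-y_*|\le\delta\}$, with $\cB\cap\R\subset(0,\frac15)$, and then $r\in(0,1)$, so that the following hold for $0\le\e\le r$.
\begin{itemize}
\item[(H1)] $H$ is holomorphic near $\{|U|\le r\}\times\cB$, and on this set
\[
|\pa_yH-\lam|\le\lam/4,\qquad |H(U,y_*)|\le\lam\delta/4 .
\]
In particular $h:=H-\lam(y-y_*)$ satisfies $|h|\le\lam\delta/2$.
\item[(H2)] For real $0<U\le r$ and $0\le y\le\frac15$, we have $|Y|<\frac12$, $K>0$ and $\pa_yH\ge1$, and the right side of \eqref{eq:dZ} is negative.
\end{itemize}

By Rouch\'e's theorem, $H(\e,\cdot)$ has exactly one zero $y_\infty$ in $\cB$. It is real, interior to $\cB$, and continuous in $\e$. For $\e>0$ set
\[
\nu=\e^{-1}\pa_yH(\e,y_\infty)\ge\frac{3\lam}{4\e}.
\]
The Jacobian of $(\D_U,\D_Y)$ with respect to $(U,Y)$ at $Q_s$ is
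$\left(\begin{smallmatrix}2\e&-2\e(A-3)\\-1&A+3\e\end{smallmatrix}\right)$.
Since $H(\e,y_\infty)=0$, the vector $(1,y_\infty)$ is an eigenvector, with eigenvalue $\lam_-=2\e K$. The other eigenvalue is $\lam_+=A+5\e-\lam_-$. At the same point,
\[
\nu\lam_-=\pa_y(2KH)=A+5\e-4\e K=\lam_+-\lam_- .
\]
Hence $\kappa=\lam_+/\lam_-=\nu+1$.

\subsection{Outline of the proof}
In Section \ref{sec:series} we continue the separatrix $\ys$ of the saddle through the upper half plane to real $U>\e$, and show that $\Im\ys<0$ there. In Section \ref{sec:match} we compare it with the real solution $y_O$ coming from $Z=0$. Their difference is asymptotic to a positive multiple of $\Theta\,(U-\e)^\nu$, with $\Im\Theta>0$. For noninteger $\nu$, the solution $y_O$ is analytic at $Q_s$ as soon as $e^{i\pi\nu}\Theta$ is real, and this happens between consecutive integer values of $\nu$. The sign of this real number tells us on which side of the separatrix the solution continues. Section \ref{sec:lower} follows it to $Z=\infty$, and Section \ref{sec:proof} concludes.

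\section{Power series and the separatrix of the saddle}\label{sec:series}

\subsection{Growth of the coefficients}
A power series $y=\sum_{j\ge0}e_jU^j$ with $e_0\in\cB$ solves \eqref{eq:H} exactly when
\begin{equation}\label{eq:formal}
H(0,e_0)=0,\qquad \big(\pa_yH(0,e_0)+j\e\big)e_j=\mathcal P_j\quad(j\ge1),
\end{equation}
where $\mathcal P_j$ is a polynomial in $e_1,\dots,e_{j-1}$ and the Taylor coefficients of $H$ at $(0,e_0)$. By (H1) there is exactly one such series. Each coefficient $e_j(\e)$ is real and continuous on $0\le\e\le r$, and $e_0(0)=y_*$.

\begin{lem}\label{lem:growth}
For every $R>0$, we have $R^{-N}e_N(0)\to-\infty$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $\e=0$, so that $A=A_*$. Put $\xi=U/A$ and write
\[
Y=Uy=\xi-z,\qquad z=\sum_{n\ge2}z_n\xi^n,\qquad z^2=\sum_n q_n\xi^n .
\]
Then $e_N(0)=-A^{-N-1}z_{N+1}$ for $N\ge1$. It suffices to show that $z_n\ge\frac n4z_{n-1}>0$ for $n\ge5$.

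By \eqref{eq:YU}, the formal series $Y$ satisfies
\[
2\xi\,\frac{dY}{d\xi}\big(A\xi-(A-3)Y+(B-3)Y^2\big)=A\xi(4Y-1)+AY-(A+B)Y^2+BY^3 .
\]
Let a subscript $n$ denote the coefficient of $\xi^n$. For $n\ge2$ we obtain
\[
Az_n=-2A(n-3)Y_{n-1}+\alpha_n(Y^2)_n-\beta_n(Y^3)_n,\qquad
\alpha_n=(A-3)n-A-B,\quad \beta_n=\tfrac{14n-48}9 .
\]
Insert $Y=\xi-z$ and set $\sigma=4A-2B\in(10,11)$. This gives
\[
Az_2=3A-B-6,\qquad Az_3=(18-\sigma)z_2+\tfrac23,
\]
and, for $n\ge4$,
\begin{equation}\label{eq:rec}
Az_n=(6n-\sigma)z_{n-1}+\alpha_nq_n+\beta_n\big(3z_{n-2}-3q_{n-1}+(z^3)_n\big).
\end{equation}
Hence $0.84<z_2<0.85$ and $1<z_3<\frac32$. We claim that
\begin{equation}\label{eq:ind}
z_n\ge2z_{n-1}\quad\text{and}\quad q_n\le z_n\qquad\text{for all }n\ge4 .
\end{equation}
For $n=4$, since $\alpha_4>-2$ and $z_2<1$,
\[
Az_4=(24-\sigma)z_3+\alpha_4z_2^2+\tfrac83z_2>13z_3 .
\]
So $z_4>2z_3$, and $q_4=z_2^2<z_4$.

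Let $n\ge5$ and assume \eqref{eq:ind} for smaller indices. Then $z_2,\dots,z_{n-1}$ are positive, and so are $\alpha_n$ and $\beta_n$. The only negative term in \eqref{eq:rec} is $-3\beta_nq_{n-1}\ge-3\beta_nz_{n-1}$. Therefore
\[
Az_n\ge\big(\tfrac43n+5\big)z_{n-1}+\alpha_nq_n .
\]
As $A<5.26$, this gives $z_n\ge\max(2,\frac n4)\,z_{n-1}$. For $n\ge8$ we have $\alpha_n>A$, so it also gives $q_n\le z_n$. In the three remaining cases, $z_2<1$, $z_3<\frac32$ and the doubling of the $z_j$ give
\begin{gather*}
q_5=2z_2z_3\le z_4\le z_5,\qquad q_6=2z_2z_4+z_3^2\le z_5+z_4\le z_6,\\
q_7=2z_2z_5+2z_3z_4\le2z_5+3z_4\le2z_6\le z_7 .
\end{gather*}
This closes the induction and proves the lemma.
\end{proof}

\subsection{Complex continuation}
For $\e>0$ introduce the variable $\tau$ by
\[
U=U(\tau)=\frac{\e}{1-e^{-\e\tau}} .
\]
Since $dU/d\tau=-U(U-\e)$, equation \eqref{eq:H} becomes
\begin{equation}\label{eq:tau}
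\frac{dy}{d\tau}=-H(U(\tau),y).
\end{equation}
The function $U(\tau)$ maps the strip $-\pi/\e<\Im\tau<0$ conformally onto the upper half plane. The left and right ends of the strip go to $U=0$ and $U=\e$. The lower edge goes to $(0,\e)$, and the half-lines $\tau<0$ and $\tau>0$ go to $U<0$ and $U>\e$.

We remove a triangle around the pole $\tau=0$. For $0<\e\le1/R$, let
\[
D=\{\tau:\ -\pi/\e\le\Im\tau\le0,\ \ |\Re\tau|+|\Im\tau|\ge R\},
\]
and let $\Gamma\subset\pa D$ be the broken line from $R$ through $-iR$ to $-R$. Because $|1-e^{-\zeta}|\ge c\min(|\zeta|,1)$ for $|\Im\zeta|\le\pi$, we have $|U|\le C/R$ on $D$, with an absolute constant $C$. Fix $R_0\ge1/r$ so that $|U|\le r$ on $D$ whenever $R\ge R_0$.

\begin{prop}\label{prop:sep}
Fix $R\ge R_0$. For all small $\e>0$, equation \eqref{eq:tau} has a continuous solution $\ys:D\to\cB$, holomorphic in the interior, such that
\begin{enumerate}
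\item $\ys$ is real on the lower edge of $D$;
\item $\ys(R)$ is continuous in $\e$;
\item $\Im\ys<0$ on $[R,\infty)$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Construction.} Each $\tau\in D$ is the endpoint of a path in $D$ that begins as a horizontal ray from $\Re\tau=-\infty$, moves to the right, and has slope at most $1$ in absolute value. Indeed, either a horizontal ray will do, or we go horizontally to $-iR$, climb along $\Gamma$, and continue horizontally. Consider
\[
y(\tau)=y_*-\int_{-\infty}^{\tau}e^{-\lam(\tau-\tau')}\,h\big(U(\tau'),y(\tau')\big)\,d\tau'
\]
for continuous $y:D\to\cB$ that are holomorphic in the interior. By Cauchy's theorem the integral does not depend on the path. On the paths just described, the kernel has $L^1$ norm at most $\sqrt2/\lam$. By (H1), the right side maps this class of functions to itself, and contracts the supremum norm by the factor $\sqrt2/4$. Its fixed point $\ys$ solves \eqref{eq:tau}.

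The Picard iterates starting from $y_*$ converge uniformly in $\tau$ and $\e$. They are real on the lower edge and on $(-\infty,-R]$, where $U$ is real. On the fixed path $(-\infty,-R]\cup\Gamma$ they are continuous in $\e$, by dominated convergence. This proves (1) and (2).

\textbf{The sign.} View $\ys$ as a function of $U$. It is real on $[U(-R),0)\cup(0,\e)$. By reflection, it extends holomorphically to the region enclosed by $U(\Gamma)$ and its mirror image, slit along $[\e,U(R)]$. The singularity at $U=0$ is removable because $\ys$ is bounded. Its Taylor coefficients at $0$ are therefore the numbers $e_j(\e)$ of \eqref{eq:formal}. Cauchy's formula gives, with boundary values taken from above,
\[
e_N(\e)=\frac1\pi\int_\e^{U(R)}\frac{\Im\ys}{U^{N+1}}\,dU+\frac1\pi\Im\int_{U(\Gamma)}\frac{\ys}{U^{N+1}}\,dU .
\]
By Lemma \ref{lem:growth}, fix $N\ge1$ with $e_N(0)<-R^N$. As $\e\to0$, we have $U(\tau)\to1/\tau$ together with its derivative, uniformly on $\Gamma$. Since $|\ys|\le\frac15$ and $|\tau|\le R$ on $\Gamma$, the upper limit of the absolute value of the last term is at most
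\[
\frac1{5\pi}\int_\Gamma|\tau|^{N-1}|d\tau|<R^N .
\]
Also $e_N(\e)\to e_N(0)$. So the first integral is negative for small $\e$, and $\Im\ys<0$ at some point of $[R,\infty)$. On this half-line both $\ys$ and $\overline{\ys}$ solve \eqref{eq:tau}. By uniqueness $\Im\ys$ cannot vanish there, which proves (3).
\end{proof}

\section{A smooth connection from the origin to the sonic point}\label{sec:match}

\subsection{The orbit from the origin}
Set $V=Z\tilde V(\zeta)$ with $\zeta=Z^2$, and $v_0=\frac3{4m}<1$. Equation \eqref{eq:ODE} takes the form
\[
2\zeta\tilde V'+4(\tilde V-v_0)=\zeta f(\zeta,\tilde V,\g),
\]
with $f$ holomorphic near $\zeta=0$, $\tilde V=v_0$. The integrated equation
\[
\tilde V(\zeta)=v_0+\frac\zeta2\int_0^1\theta^2f\big(\theta\zeta,\tilde V(\theta\zeta),\g\big)\,d\theta
\]
is a contraction on holomorphic functions on a small disc. It yields a real analytic solution $V=Z\tilde V(Z^2)$ near $Z=0$, depending continuously on $\g$.

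As $Z\downarrow0$, we have $V'\to v_0>0$, $s\to\infty$ and $Y\to1-mv_0=\frac14$, and $Z<Z_+(V)$. For large $s$ the solution curve is thus a graph $Y=Y_O(s)$, which solves
\begin{equation}\label{eq:abel}
6s(1+s)\,Y\frac{dY}{ds}=F-sG .
\end{equation}

\begin{lem}\label{lem:origin}
The function $Y_O$ extends to all $s>\e$, with $0<Y_O<\frac12$, and $dZ/dV>0$ along its graph. If $\e=0$, then $Y_O(s)/s\to y_*$ as $s\downarrow0$.
\end{lem}

\begin{proof}
For $s>\e$, the right side of \eqref{eq:abel} is negative at $Y=0$ and positive at $Y=\frac12$. As $s$ decreases, $Y_O^2$ therefore increases when $Y_O$ is near $0$ and decreases when it is near $\frac12$. This proves the first assertion.

On the graph, $\D_V>0$ by \eqref{eq:DD}, and $dZ/dV=\D_Z/\D_V$. Suppose that $Z-Z_+(V)$, which is negative for small $V$, had a first zero. There $dZ/dV=0$, so its derivative would be $-Z_+'(V)<0$, which is impossible. Hence $Z_-<V<Z<Z_+$, and $\D_Z>0$ by \eqref{eq:factor}.

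Now let $\e=0$. For $0<Y<\frac12$ we have $F\ge2Y$ and $G\le1$. So
\[
6s(1+s)\,Y_O'\ge1\qquad\text{wherever }Y_O\ge s .
\]
Since $\int_0ds/s$ diverges, $Y_O(s)<s$ for some $s<\frac1{10}$. This inequality persists as $s$ decreases, because $Y_O'>1$ at any point where $Y_O=s<\frac1{10}$. For small $s$, the ratio $\eta=Y_O/s$ thus lies in $(0,1)$, and \eqref{eq:abel} gives
\[
6s^2(1+s)\,\eta'=A_*-\eta^{-1}+O(s).
\]
Given $\theta>0$, there is $c>0$ such that, for small $s$, we have $\eta'\ge cs^{-2}$ where $\eta\ge y_*+\theta$, and $\eta'\le-cs^{-2}$ where $\eta\le y_*-\theta$. As $s\downarrow0$, the function $\eta$ must enter $[y_*-\theta,y_*+\theta]$ and stay there.
\end{proof}

For $\e=0$ it follows that $U\to0$ and $y=Y/U\to y_*$ along this orbit. We now fix $R\ge R_0$ such that the orbit has a point with $U=1/R$ and $|y-y_*|<\delta$. At that point $\D_U>0$ by (H2), so the orbit is transversal to $\{U=1/R\}$.

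Since $U(R)\to1/R$ as $\e\to0$, the implicit function theorem applies. For $0<\e\le\e_0$ with $\e_0$ small, the graph of $Y_O$ meets $\{U=U(R)\}$ at a point where $|y-y_*|<\delta$, and this point is continuous in $\e$. Decrease $\e_0$ so that Proposition \ref{prop:sep} applies too.

Let $y_O(\tau)$, $\tau\ge R$, be the real solution of \eqref{eq:tau} that continues the orbit from this point. By (H1), $\pm H>0$ at $y=y_*\pm\delta$. So $y_O$ stays in $\cB$ for all $\tau\ge R$.

\subsection{Comparing solutions at the sonic point}

\begin{lem}\label{lem:bracket}
Let $E\subset D$ be a horizontal half-line or half-strip, unbounded to the right, and let $y_1,y_2:E\to\cB$ solve \eqref{eq:tau}. Then the limit
\[
[y_1,y_2]=\lim_{\Re\tau\to+\infty}e^{\nu\e\tau}\big(y_1(\tau)-y_2(\tau)\big)
\]
exists, and it is zero only if $y_1\equiv y_2$. For $E=[R,\infty)$, it depends continuously on $\e>0$, $y_1(R)$ and $y_2(R)$.
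\end{lem}

\begin{proof}
We have $(y_i-y_\infty)'=-M_i(y_i-y_\infty)-H(U,y_\infty)$, where $M_i$ is an average of $\pa_yH$. By (H1), $\Re M_i\ge\frac34\lam>2\e$. Also $H(U,y_\infty)=O(|U-\e|)=O(e^{-\e\Re\tau})$. Integrating horizontally gives $y_i-y_\infty=O(e^{-\e\Re\tau})$. Consequently $(y_1-y_2)'=-M(y_1-y_2)$, with
\[
M=\int_0^1\pa_yH\big(U,y_2+\theta(y_1-y_2)\big)\,d\theta=\nu\e+O(e^{-\e\Re\tau}).
\]
For any $\tau_0\in E$, we conclude that
\[
[y_1,y_2]=e^{\nu\e\tau_0}(y_1-y_2)(\tau_0)\,\exp\Big(-\int_{\tau_0}^{\infty}(M-\nu\e)\,d\tau\Big).
\]
The limit is the same at every height, because $E$ has bounded width. The bounds are locally uniform in $\e>0$, so continuity follows by dominated convergence.
\end{proof}

Clearly $[y_1,y_3]=[y_1,y_2]+[y_2,y_3]$. Using $E=[R,\infty)$, define
\[
\Theta(\e)=[y_O,\ys].
\]
This is a continuous function on $(0,\e_0]$. Proposition \ref{prop:sep}(3) gives $\Im\Theta\ge0$, and also $\Theta-\overline\Theta=[\overline{\ys},\ys]\ne0$. Thus
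\begin{equation}\label{eq:Theta}
\Im\Theta(\e)>0\qquad\text{for all }0<\e\le\e_0 ,
\end{equation}
including the resonant values of $\e$.

\subsection{The matching argument}
We use the classical theorem of Briot and Bouquet \cite[\S11.1]{H}. It states that if $f$ is holomorphic near $(0,0)$, with $f(0,0)=0$ and $\pa_vf(0,0)\notin\{1,2,\dots\}$, then $\zeta v'=f(\zeta,v)$ has a unique holomorphic solution near $0$ with $v(0)=0$.

\begin{prop}\label{prop:match}
For every large odd $n$ there is $\e_n\in(0,\e_0)$, with $\nu(\e_n)\in(n-1,n)$, such that $y_O$ extends analytically across $U=\e_n$ as a function of $U$. The extension satisfies $y_O<\ys$ for $U$ slightly below $\e_n$. Moreover $\e_n\to0$.
\end{prop}

\begin{proof}
The function $\nu$ is continuous on $(0,\e_0]$ and tends to infinity as $\e\to0$. If $n-1>\nu(\e_0)$, there is thus an interval at whose endpoints $\nu$ equals $n$ and $n-1$, and inside which $n-1<\nu<n$. By \eqref{eq:Theta}, the function $\Im(e^{i\pi\nu}\Theta)$ has opposite signs at the two endpoints. Hence, at some interior point $\e=\e_n$,
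\[
\vartheta:=e^{i\pi\nu}\Theta\ \text{ is real}.
\]
For odd $n$ we have $\sin\pi\nu>0$. Since $0<\Im\Theta=-\vartheta\sin\pi\nu$, it follows that $\vartheta<0$.

Write \eqref{eq:H} as $(U-\e)y'=H/U$. The derivative of the right side in $y$ at $(\e,y_\infty)$ is $\nu\notin\mathbb Z$. So there is a holomorphic solution $\ya$ near $U=\e$ with $\ya(\e)=y_\infty$. By uniqueness it is real for real $U$. In the variable $\tau$, it is a solution with values in $\cB$ on the whole right end of $D$. Let $\Theta'=[\ya,\ys]$.

On the lower edge of $D$, both $\ya$ and $\ys$ are real, and $e^{\nu\e\Re\tau}=e^{i\pi\nu}e^{\nu\e\tau}$. Therefore
\begin{equation}\label{eq:lower}
e^{i\pi\nu}\Theta'=\lim_{\Re\tau\to+\infty}e^{\nu\e\Re\tau}(\ya-\ys)\in\R\qquad(\Im\tau=-\pi/\e).
\end{equation}
On the upper edge, both $y_O$ and $\ya$ are real, so $\Theta-\Theta'=[y_O,\ya]$ is real. We have shown that $\Theta-\Theta'$ and $e^{i\pi\nu}(\Theta-\Theta')$ are both real, while $e^{i\pi\nu}$ is not. Hence $\Theta=\Theta'$, and $y_O=\ya$ by Lemma \ref{lem:bracket}.

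The limit in \eqref{eq:lower} is now $\vartheta<0$, which gives the asserted inequality. Finally, $\e_n\to0$ because $\nu$ is bounded on compact subsets of $(0,\e_0]$.
\end{proof}

\section{Beyond the sonic point}\label{sec:lower}

In this section $\e=\e_n$, and $y_O$ also denotes the continuation to $U<\e$.

\subsection{Crossing $Y=0$}

\begin{lem}\label{lem:cross}
There is $U_1\in(0,\e)$ such that $y_O(U_1)=0$ and $0<y_O<\frac15$ on $(U_1,\e]$.
\end{lem}

\begin{proof}
Continue $y_O$ toward smaller $U$ for as long as it is positive. By Proposition \ref{prop:match} and uniqueness, $y_O<\ys<\frac15$. By \eqref{eq:H} and (H2), the difference $\omega=\ys-y_O\in(0,\frac15)$ satisfies
\[
-\frac{d}{dU}\log\omega\ge\frac1{U(\e-U)} .
\]
The right side is not integrable at $U=0$. So $y_O$ must vanish before $U$ reaches $0$.
\end{proof}

\subsection{Extension to $Z=\infty$}
Let $(Z_1,V_1)$ be the point with coordinates $(Y,U)=(0,U_1)$. There $0<V_1<1$, $V_1<Z_1$ and $S=U_1-\e<0$. By \eqref{eq:DD} and \eqref{eq:factor},
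\[
Z_1=Z_V(V_1),\qquad Z_1>Z_+(V_1).
\]

\begin{lem}\label{lem:far}
The solution of \eqref{eq:ODE} through $(Z_1,V_1)$ exists and is analytic for all $Z\ge Z_1$. It satisfies $-1<V\le V_1$ and $V'=O(Z^{-2})$, and it converges to some $V_\infty\in(-1,1)$.
\end{lem}

\begin{proof}
For $Z\ge Z_1$ and $-1<V\le V_1$, we have
\[
Z-Z_-(V)>Z-Z_+(V)\ge Z-Z_+(V_1)\ge cZ
\]
for some $c>0$. By \eqref{eq:factor}, on this set $\D_Z\le-c'Z^3$ with $c'>0$, and $|\D_V|\le C(1-V^2)Z$. On its upper side $V=V_1$ we have $\D_V\ge0$, so the constant $V_1$ is a supersolution. Thus $V\le V_1$ for as long as the solution exists in $V>-1$, and
\[
\Big|\frac{d}{dZ}\operatorname{artanh}V\Big|\le C'Z^{-2}.
\]
This bound is integrable at infinity, and all the claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $n$ be large and odd, and define $\g_n>\g_*$ by $\ell\g_n^2=1+\e_n$. By Proposition \ref{prop:match}, $\kappa(\g_n)=\nu(\e_n)+1\in(n,n+1)$ and $\g_n\to\g_*<\frac45$. In particular $b_n>0$.

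Lemma \ref{lem:origin} gives an analytic solution $V(Z)$ from $Z=0$ up to the point where $U=U(R)$. The curve continues as the graph of $y_O$ over $[U_1,U(R)]$. This graph is analytic, also at $U=\e$, and lies in $0\le y\le\frac15$. By (H2), $dZ/dU<0$ on all of it, including at the sonic point. So $V$ is an analytic function of $Z$ on $[0,Z_1]$ and solves \eqref{eq:ODE}. For $Z>0$ this curve lies in the region $s>0$, $-\g<Y<1$, where $0<V<1$ and $V<Z$.

Lemma \ref{lem:far} extends the solution to $[0,\infty)$, with $-1<V\le V_1<Z$ for $Z\ge Z_1$. The function $\tilde V(\zeta)=V(\sqrt\zeta)/\sqrt\zeta$ is analytic for $\zeta>0$, and near $\zeta=0$ by construction. This proves (1).

Next put $\Lambda=(1-V^2)^{-1/2}$, and define $W$ and $\Phi$ by $W(0)=1$ and
\begin{equation}\label{eq:W}
5(Z-V)\frac{W'}W=J:=\frac{3V}Z-5a+\Lambda^2(1-ZV)V',\qquad \Phi=\frac1b\,W^3\Lambda\,(1-ZV).
\end{equation}
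The function $J$ is a smooth function of $Z^2$, and $J(0)=4v_0-5a=0$. Moreover $Z-V=Z(1-\tilde V)$, with $\tilde V<1$ on $[0,\infty)$. Hence $W'/W$ is $Z$ times a smooth function of $Z^2$. It follows that $W>0$ and $\Phi$ are smooth functions of $Z^2$. By Appendix \ref{app}, the ansatz \eqref{eq:ansatz} solves \eqref{eq:pot} and \eqref{eq:euler}, with $\mathsf U^0=\Lambda$ and $\mathsf U=-\Lambda V$. This proves (2).

Finally, $\varrho(t,0)=(T-t)^{-8a}\to\infty$. Lemma \ref{lem:far} gives the limits of $\mathsf U^0\ge1$ and $\mathsf U$. It also gives $J=-5a+O(Z^{-1})$, so that $W'/W=-a/Z+O(Z^{-2})$. Therefore $Z^aW$ has a limit $W_\infty>0$, and for $x\ne0$,
\[
\varrho=|x|^{-8a}(Z^aW)^8\longrightarrow W_\infty^8|x|^{-8a}\qquad\text{as }t\uparrow T .
\]
This proves (3). \qed

\appendix
\section{The profile equations}\label{app}

We check that \eqref{eq:ODE} and \eqref{eq:W} give solutions of \eqref{eq:pot} and \eqref{eq:euler}. By continuity it is enough to consider $Z>0$. Since $5a=3/m$, equation \eqref{eq:ODE} can be rearranged as
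\[
(1-ZV)J=(Z-V)\big(5aV+\ell\Lambda^2(Z-V)V'\big).
\]
Combined with \eqref{eq:W}, this gives
\[
3(1-ZV)\frac{W'}W=3aV+\Lambda^2(Z-V)V' .
\]
Because $3a=b+1$, the last identity says that $\Phi'=W^3\Lambda V$. Then $b\Phi+Z\Phi'=W^3\Lambda$, that is,
\[
\pa_t\phi=\rho^3\Lambda,\qquad \pa_{|x|}\phi=\rho^3\Lambda V .
\]
The first equation of \eqref{eq:pot} follows. The second one becomes
\[
5aW^5\Lambda+Z(W^5\Lambda)'=(W^5\Lambda V)'+\frac3Z\,W^5\Lambda V .
\]
After division by $W^5\Lambda$, this is the equation for $W$ in \eqref{eq:W}.

The system \eqref{eq:pot} reads $\pa^\mu\phi\,\pa_\mu\phi=-\rho^6$ and $\pa_\mu(\rho^2\pa^\mu\phi)=0$. Equivalently, $u^\mu u_\mu=-1$ and $\pa_\mu(\varrho^{5/8}u^\mu)=0$, which are the first two equations of \eqref{eq:euler}. For the third,
\[
\pa_\mu\big(\tfrac85\rho^2\pa^\mu\phi\,\pa^\nu\phi+\tfrac35\rho^8g^{\mu\nu}\big)
=-\tfrac45\rho^2\pa^\nu(\rho^6)+\tfrac35\pa^\nu(\rho^8)=0 .
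\]

\end{document}
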